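# Exactness of the Local Density Approximation for Trapped Bosons in Modulated Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompted by the wide use of the local density approximation (LDA) in the spectroscopy of trapped lattice gases, we prove that it gives the exact modulation spectrum of the Bose-Hubbard model in the limit of a wide trap. The result holds in every dimension, at every temperature including zero, and for all positive values of the hopping and the repulsion. For a modulation of fixed duration and arbitrary strength, the convergence is uniform in the frequency. For a weak modulation, the frequency-averaged absorption rate converges however long the modulation lasts. This establishes the extension to two and three dimensions that Huo *et al.* proposed from one-dimensional simulations, and it shows that Mott domains do not obstruct the limit. In two dimensions it also gives a formula that removes the trap from the spectrum.

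## I. Introduction

Ultracold atoms in optical lattices realize the Bose-Hubbard model with adjustable parameters. A standard probe of their excitations is to modulate the lattice depth and record the absorbed energy. Stöferle *et al.* [1] introduced this method, and it was later used to detect the amplitude mode of the two-dimensional superfluid [2]. The atoms are held in a trap, so the signal mixes regions with different densities and in different phases.

Earlier work on the effect of the trap has been mostly numerical. Following the simulations of Refs. [3,4], Huo, Zhang, Chen, Troyer and Schollwöck [5] found that the spectrum of a trapped 1D superfluid is well reproduced by adding homogeneous spectra taken at the local density. They proposed that this also holds in 2D and 3D. For a Mott insulator they argued that it fails, because of excitations at the domain walls. Since then, trapped 2D spectra have been computed by quantum Monte Carlo [6], the LDA has been assumed for the 3D response [7], and it has been checked numerically for modulated fermions [8]. Rigorous work has established the locality of the bosonic dynamics and the existence of infinite-volume equilibrium states [9,10]. We know of no proof of the LDA for the absorption spectrum.

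Such a proof meets three difficulties. First, a trapped cloud generally contains gapless and critical regions, so its local state cannot be identified by an expansion or by a short correlation length. Second, the occupation numbers are unbounded. Third, a modulation long enough to resolve a sharp line lets excitations cross the whole cloud. We deal with these points and prove the LDA at any modulation strength (Theorem 1) and, in linear response, for arbitrarily long times (Theorem 2).

## II. The Bose-Hubbard model

On the box $\Lambda=\{1,\dots,L\}^d$, $d\ge1$, with open boundaries and $\hbar=k_B=1$, let

$$
H=-\sum_{\langle xy\rangle}J_{xy}h_{xy}+\frac U2\sum_x n_x(n_x-1)+\sum_xV_xn_x,\qquad h_{xy}=b_x^\dagger b_y+b_y^\dagger b_x. \tag{1}
$$

Here $U>0$, and $J_{xy}=J_\alpha>0$ on bonds along axis $\alpha$. The trap is $V_x=V(x/L)$, with $V$ continuous on $[0,1]^d$. For $V(r)=v|r-r_0|^2$ the curvature is $V_t=v/L^2$, and $L\to\infty$ at fixed $N/L^d$ is the usual wide-trap limit at fixed $NV_t^{d/2}$.

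A *modulation* replaces $J_\alpha$ and $U$ by real, piecewise continuous functions $J_\alpha(s)$ and $U(s)$ for $0\le s\le t$. A sinusoidal modulation of the lattice depth is one example. As in Ref. [5], an initial state $\gamma$ that evolves into $\gamma_t$ absorbs the energy

$$
\Delta E_L=\gamma_t(H)-\gamma(H). \tag{2}
$$

For $T\ge0$ and real $\mu$, put $\mathcal F(\gamma)=\gamma(H-\mu N)-TS(\gamma)$, where $S$ is the von Neumann entropy. Let $\Phi\le 0$ be its minimum. A sequence of states, one for each $L$, is *near equilibrium* if

$$
\mathcal F(\gamma)-\Phi=o(L^d). \tag{3}
$$

We may assume that $\gamma$ commutes with $N$, since removing coherences between particle numbers leaves (2) unchanged and does not raise $\mathcal F$. At $T=0$, "Gibbs state" means the limit $T\to0$ at fixed $L$. For fixed $N$ this is the ground state.

Constants $C$ are independent of the volume and uniform for bounded $\mu$, $V$ and $T$. Translation by $x$ is written $\tau_x$, and sums of translates include only those supported in the box. From $|h_{xy}|\le n_x+n_y$ and $S(\gamma)\le\sum_x\gamma(1+n_x)$ we obtain

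$$
\mathcal F(\gamma)\ge\frac U4\sum_x\gamma(n_x^2)-C|\Lambda|. \tag{4}
$$

## III. Methods

### A. Time-dependent perturbation

Let $H(s)=H+\lambda u(s)Q$, where $Q$ is a real linear combination of $\sum_xn_x(n_x-1)$ and the hopping sums along the axes. Put $\hat u(\nu)=\int_0^tu(s)e^{i\nu s}ds$. To leading order, the transition probability between eigenstates of $H$ is $\lambda^2|Q_{ji}|^2|\hat u(E_j-E_i)|^2$. For a Gibbs state with weights $p_i$ this gives, at fixed $L$,

$$
\Delta E_L=\lambda^2L^d\int|\hat u|^2\,d\kappa_L+O(\lambda^3), \tag{5}
$$

$$
\kappa_L=L^{-d}\sum_{E_j>E_i}(p_i-p_j)(E_j-E_i)|Q_{ji}|^2\,\delta_{E_j-E_i}. \tag{6}
$$

The positive measure $\kappa_L$ is the linear absorption spectrum.

### B. Bounds on the occupation

**Lemma 1.** (a) Multiply any subset of the hoppings by $z\ge1$. The grand canonical Gibbs state then obeys $\langle(1+n_x)^p\rangle\le(C_pz)^p$ for all $x$ and $p\ge1$.

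(b) Canonical Gibbs states of (1) with bounded $N/L^d$ obey $\langle(1+n_x)^p\rangle\le C_p$. Their free energies satisfy $F_N-F_{N-1}\le C$.

*Proof.* We work at $T>0$; the bounds pass to the limit $T\to0$. Let $A$ map one sector to another, with Gibbs weights $p_i,p_j'$ and free energies $F,F'$. Since $E_j-E_i=T\ln(p_i/p_j')+F'-F$ and $p_i\ln(p_i/p_j')\ge p_i-p_j'$,

$$
\langle A^\dagger[H,A]\rangle\ge T\big(\langle A^\dagger A\rangle-\langle AA^\dagger\rangle'\big)+(F'-F)\langle A^\dagger A\rangle. \tag{7}
$$

This is a form of the energy-entropy balance inequality [11]. In the grand canonical case we absorb $-\mu$ into $V_x$ and take both sectors to be the whole Fock space.

For $A=b_x^k$,

$$
A^\dagger[H,A]=-k\Big[U\Big(n_x-\frac{k+1}2\Big)+V_x\Big]b_x^{\dagger k}b_x^k+k\sum_yJ_{xy}b_x^{\dagger k}b_x^{k-1}b_y .
$$

Put $w_k=\max_x\langle(1+n_x)^k\rangle$. By the Schwarz and Hölder inequalities, each hopping monomial has expectation at most $w_k$ in modulus. Also $\langle AA^\dagger\rangle\le k!\,w_k$. Hence (7) gives

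$$
w_{k+1}\le C_kz\,w_k\le C_kz\,w_{k+1}^{k/(k+1)},
$$

which proves (a).

For (b), apply (7) to $A=b_x^\dagger$ between the sectors $N-1$ and $N$, and sum over $x$. The left side is at most $C\sum_x\langle(1+n_x)^2\rangle$. This is $O(L^d)$ by (4) and a Fock trial state with bounded occupations. The right side equals

$$
T(L^d-1)+(F_N-F_{N-1})(L^d+N-1).
$$

Thus $F_N-F_{N-1}\le C$. Now repeat the argument for (a), with $w_k$ maximized also over all particle numbers up to $N$. The last term of (7) is at least $-Ck\,w_k$, so the same recursion holds. ∎

### C. The homogeneous gas

The LDA presupposes that the density determines the state of the homogeneous gas. Related uniqueness results exist for classical rotators [12] and for the disordered phase of the quantum XY model [13]. We need the statement for all parameters of (1), so we prove it here. The use of two copies follows Ginibre [14], and complex combinations of the copies were used for classical rotators by Dunlop [15].

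Set $V=0$. In a product of states that commute with their particle numbers, the hopping between factors has zero mean. Therefore $\Phi$ is subadditive, and $f(\mu)=\lim\Phi/|\Lambda|$ exists as all sides of the box diverge. By concavity the limit is locally uniform in $\mu$.

An infinite-volume state is a consistent family of density matrices on finite sets. A translation-invariant state $\Gamma$ with $\Gamma(n_0^2)<\infty$ has free energy per site at least $f(\mu)$. We call it an *equilibrium state* if equality holds. We use three standard facts [11,16]:

- On a finite set, density matrices with a given bound on the mean particle number form a trace-norm compact set, on which the entropy is continuous.
- The mean entropy is affine, and it is the infimum over cubes of the entropy per site.
- An extreme translation-invariant state satisfies, for bounded local $A$,

$$
\lim_{\Lambda}|\Lambda|^{-1}\sum_{x\in\Lambda}\Gamma(A\,\tau_xA)=\Gamma(A)^2. \tag{8}
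$$

**Lemma 2.** Take states on boxes with sides $\ell$ or $\ell+1$, at chemical potentials $\mu_\ell\to\mu$, such that $\mathcal F/|\Lambda|\to f(\mu)$. Along a subsequence, their translation averages converge locally in trace norm to an equilibrium state $\Gamma$, and the mean of $n_x^2$ converges to $\Gamma(n_0^2)$. The equilibrium states form a compact convex set whose extreme points satisfy (8).

*Proof.* By (4), the mean of $n_x^2$ is bounded. Choose a subsequence along which it tends to some $w$ and the averages tend to some $\Gamma$. Then $w\ge\Gamma(n_0^2)$. The density and the hopping energy converge, because they grow only linearly in the occupations.

Tile the box by cubes of side $k$. The uncovered sites carry entropy $o(|\Lambda|)$ by the Schwarz inequality. Apply subadditivity of the entropy, average over the $k^d$ tilings, and apply concavity. This bounds $\limsup S/|\Lambda|$ by the entropy per site of $\Gamma$ on a $k$-cube.

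Letting $k\to\infty$, we find that $\Gamma$ has free energy per site at most $f(\mu)-\frac U2[w-\Gamma(n_0^2)]$. Hence $\Gamma$ is an equilibrium state and $w=\Gamma(n_0^2)$.

The same semicontinuity shows that the equilibrium states form a compact set. Since the free energy is affine, its extreme points are extreme among all translation-invariant states. ∎

Now take two independent copies $b_1,b_2$, and let $\mathsf H$ be the sum of their operators $H-\mu N$. Lemma 2 holds for this system too, and its free energy per site is $2f$. On each site define boson modes $a,c$ by

$$
b_1=(a+ic)/\sqrt2,\qquad b_2=(a-ic)/\sqrt2. \tag{9}
$$

The hopping keeps its form, and the interaction becomes

$$
\frac U4\big[n_a(n_a-1)+n_c(n_c-1)+4n_an_c\big]-\frac U4\big(a^{\dagger2}c^2+c^{\dagger2}a^2\big). \tag{10}
$$

Thus all off-diagonal entries of $\mathsf H$ are nonpositive in the occupation basis $|\sigma\rangle$ of $a$ and $c$.

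Say that two configurations on a cube $X$ are in the same *class* if they have the same total particle number and the same parity of $N_c$. Each class is finite and is connected by hopping and by the pair conversion in (10). So $e^{-\epsilon\mathsf H_X}$, $\epsilon>0$, has strictly positive entries within a class and zero entries between classes.

**Lemma 3.** Every equilibrium state $\Omega$ of the two copies satisfies $\Omega(|\sigma\rangle\langle\sigma'|)\ge0$ for $\sigma,\sigma'$ in the same class.

*Proof.* Assume $\sigma\ne\sigma'$. It suffices to show $\Omega(B)\ge0$ for

$$
B=e^{i\theta}|\sigma\rangle\langle\sigma'|+\text{H.c.},\qquad|\theta|<\pi/2 .
$$

In this proof, $|\cdot|$ and $\preceq$ applied to matrices are meant entry by entry. Choose $\epsilon\le1$ such that $m=1/(\epsilon T)$ is an even integer. At $T=0$, take any $\epsilon\le1$ and $m=\infty$.

Write $k=e^{-\epsilon\mathsf H_X}$. Multiplying $k$ on the right by $e^{-sB}$ changes only the columns $\sigma$ and $\sigma'$. For a row $\xi$ in their class, the squared modulus of either entry changes by $-2s\cos\theta\,k_{\xi\sigma}k_{\xi\sigma'}+O(s^2)$. In other rows both entries remain zero. We can therefore fix $s\in(0,1]$, depending on $\epsilon$ but not on the volume, such that

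$$
|e^{-\epsilon\mathsf H_X}e^{-sB}|\preceq e^{-\epsilon\mathsf H_X}. \tag{11}
$$

Moreover $|e^{-sB}|=1+G$, where $G\succeq0$ and $\|G\|=e^s-1$.

In a large box, place translates $X_1,\dots,X_n$ of $X$ on a fixed periodic grid, so that no bond joins two of them. Let $B_j,G_j$ be the translated operators. Let $-W_j$ be the hopping between $X_j$ and its complement.

Expand $e^{-\epsilon\mathsf H}$ in a Dyson series in $\sum_jW_j$. The series converges in each particle-number sector, and every term has nonnegative entries. Let $K_I$ collect the terms in which $W_j$ occurs exactly for $j\in I$. For $j\notin I$, $K_I$ contains $e^{-\epsilon\mathsf H_{X_j}}$ as a tensor factor. With $G_R=\prod_{j\in R}G_j$, Eq. (11) gives

$$
\Big|e^{-\epsilon\mathsf H}\prod_je^{-sB_j}\Big|\preceq\sum_IK_I\prod_{j\in I}(1+G_j)=\sum_R\sum_{I\supseteq R}K_IG_R\preceq\sum_Rz^{-|R|}e^{-\epsilon\mathsf H_R}G_R. \tag{12}
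$$

Here $z\ge1$ and $\mathsf H_R=\mathsf H-(z-1)\sum_{j\in R}W_j$. The last step holds because each Dyson term with $I\supseteq R$ gains a factor of at least $z^{|R|}$ in $e^{-\epsilon\mathsf H_R}$.

Write $\Phi[\cdot]$ for the free energy of an operator. Using the Gibbs state of $\mathsf H_R$ as a trial state for $\mathsf H$, and applying Lemma 1(a) to each copy, we find

$$
\Phi[\mathsf H_R]\ge\Phi[\mathsf H]-Cz^2|R|.
$$

The Schatten norm satisfies $\|e^{-\epsilon\mathsf H}\|_m=e^{-\epsilon\Phi[\mathsf H]}$. For even or infinite $m$ it is monotone under entrywise domination. It also obeys $\|e^{Y+Z}\|_m\le\|e^Ye^Z\|_m$ for Hermitian matrices [17], which we apply sector by sector. Taking norms in (12) with $z=\epsilon^{-1/2}$ yields

$$
e^{-\epsilon\Phi[\mathsf H+(s/\epsilon)\sum_jB_j]}\le e^{-\epsilon\Phi[\mathsf H]}\big(1+Cs\sqrt\epsilon\big)^n, \tag{13}
$$

where $C$ is independent of $s$ and $\epsilon$.

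On the other hand, the restriction of $\Omega$ to the box is a trial state, so

$$
\Phi\Big[\mathsf H+\frac s\epsilon\sum_jB_j\Big]\le\Phi[\mathsf H]+\frac{ns}\epsilon\,\Omega(B)+o(|\Lambda|).
$$

Since $n/|\Lambda|$ has a positive limit, comparison with (13) gives $\Omega(B)\ge-C\sqrt\epsilon$. Now let $\epsilon\to0$. ∎

**Lemma 4.** All equilibrium states of one copy at a given $\mu$ agree on number-conserving local observables.

*Proof.* Let $\Omega$ be an extreme equilibrium state of the two copies. Let $A=|\sigma\rangle\langle\sigma'|$, where $\sigma,\sigma'$ have equal total particle number but arbitrary parities. For large $|x|$, the operator $A\,\tau_xA$ has nonnegative entries and preserves the classes of a cube containing both supports. Lemma 3 and (8) give $\Omega(A)^2\ge0$, so $\Omega(A)$ is real. By the Krein-Milman theorem, $\Omega(A)$ is then real for every equilibrium state.

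Apply this to $\Omega=\Gamma\otimes\Gamma'$, where $\Gamma$ and $\Gamma'$ are equilibrium states of one copy. By (9), complex conjugation in the basis $|\sigma\rangle$ exchanges $b_1$ and $b_2$. It therefore maps $O\otimes1$ to $1\otimes O$ for every number-conserving matrix unit $O$ of the original occupation basis. Hence $\Gamma'(O)=\overline{\Gamma(O)}$. The case $\Gamma'=\Gamma$ shows that $\Gamma(O)$ is real, so $\Gamma'(O)=\Gamma(O)$. ∎

Let $\Gamma_\mu$ be the unique equilibrium state whose density matrices commute with the particle number, and put $\rho(\mu)=\Gamma_\mu(n_0)$. Lemma 2, applied to restrictions of $\Gamma_{\mu_\ell}$ to large boxes, shows that $\Gamma_\mu$ and $\rho$ are continuous in $\mu$. Applied to Gibbs states, together with Lemma 1, it gives $\Gamma_\mu(n_0^p)\le C_p$.

Using $\Gamma_\mu$ as a trial state at $\mu'$ gives

$$
f(\mu')\le f(\mu)-(\mu'-\mu)\rho(\mu). \tag{14}
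$$

Thus $\rho$ is nondecreasing. If $\rho(\mu)=\rho(\mu')$, then (14) and its counterpart with $\mu\leftrightarrow\mu'$ are equalities, so $\Gamma_\mu=\Gamma_{\mu'}$. The state therefore depends only on the density.

Finally, $f(\mu)\le Uk^2/2-\mu k$ for every integer $k\ge0$. Together with (14) at $\mu'=0$, this shows that $\rho\to0$ as $\mu\to-\infty$ and $\rho\to\infty$ as $\mu\to\infty$.

### D. The initial state in the trap

**Lemma 5.** For states near equilibrium and continuous $g$,

$$
L^{-d}\sum_xg(x/L)\,\gamma(\tau_xA)\to\int g(r)\,\Gamma_{\mu-V(r)}(A)\,d^dr. \tag{15}
$$

The convergence is uniform over $\|A\|\le1$ with a fixed support, and it also holds for $A=n_0$ and $A=n_0^2$. Canonical Gibbs states with $N/L^d\to\bar\rho>0$ are near equilibrium for any $\mu$ that solves

$$
\int\rho(\mu-V(r))\,d^dr=\bar\rho. \tag{16}
$$

*Proof.* Partition the box into blocks $\Lambda_j$ with sides $\ell$ or $\ell+1$. Let $\mu_j$ be the value of $\mu-V_x$ at one site of $\Lambda_j$, and let $\mathcal F_j,\Phi_j$ refer to the homogeneous block at $\mu_j$. Below, $\eta$ stands for errors that vanish when $L\to\infty$ and then $\ell\to\infty$.

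By (4) and the Schwarz inequality, the bonds between blocks contribute at most $CL^d\ell^{-1/2}$ to the energy. Subadditivity of the entropy and uniform continuity of $V$ then give

$$
\mathcal F(\gamma)\ge\sum_j\mathcal F_j(\gamma|_{\Lambda_j})-\eta L^d .
$$

The product of the block Gibbs states gives $\Phi\le\sum_j\Phi_j+\eta L^d$. So the excesses $D_j=\mathcal F_j(\gamma|_{\Lambda_j})-\Phi_j\ge0$ satisfy $\sum_jD_j\le\eta L^d$.

Given $\delta>0$, there is a $\delta'>0$ with the following property for all large $\ell$. If $D_j\le\delta'|\Lambda_j|$, the block averages of the listed observables are within $\delta$ of their values in $\Gamma_{\mu_j}$. Otherwise a sequence of counterexamples would contradict Lemmas 2 and 4.

On the remaining blocks, (4) bounds the sum of $\gamma(1+n_x^2)$ by $C\sum(|\Lambda_j|+D_j)\le C(1+1/\delta')\eta L^d$. These blocks are therefore negligible, and the others give a Riemann sum for (15).

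Equation (16) has a solution by the properties of $\rho$ found above. A block Gibbs state is a mixture of canonical states. The mixing distribution has mean $O(\ell^d)$ and hence entropy $O(\ln\ell)$, so one of these canonical states has $D_j=O(\ln\ell)$. As just shown, its density is close to $\rho(\mu_j)$.

The product of these states has $\mathcal F\le\Phi+\eta L^d$, and its particle number is within $\eta L^d$ of $N$. If necessary, empty the most populated blocks until the number is at most $N$. This affects a fraction $\eta$ of the blocks, each at a cost $O(\ell^d)$. By Lemma 1(b), adding the missing $\eta L^d$ particles raises the canonical free energy by at most $C\eta L^d$. Hence $F_N-\mu N\le\Phi+\eta L^d$. ∎

### E. Truncated time evolution

To localize the dynamics we cut off large occupations, as in Refs. [9,10]. The version below needs only a truncated moment, which matters because (3) does not control higher moments.

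Let $O$ conserve the particle number $N_X$ on a finite set $X$, with norm at most $C(1+k)^2$ on the sector $N_X=k$. Each term of (1) has this form. For an integer $M\ge1$, define $O_x^M(t)$ as the Heisenberg evolution of $\tau_x[O\,1(N_X\le M)]$ under a modified Hamiltonian. In it, $h_{yy'}$ is replaced by $h_{yy'}1(n_y+n_{y'}\le M)$, and only terms within distance $M^2$ of $X+x$ are kept.

**Lemma 6.** Let $p\ge2$, $\varphi(n)=(1+n)^2\min(1+n,M)^{p-2}$, and $\zeta=L^{-d}\sum_x\gamma(\varphi(n_x))$. If $|J_\alpha(s)|\le J_*$, then

$$
L^{-d}\sum_x\big|\gamma_t(\tau_xO)-\gamma(O_x^M(t))\big|\le C\zeta\,M^{d+3-p/2}, \tag{17}
$$

where $C$ depends only on $d$, $p$, $t$, $J_*$ and $O$.

*Proof.* Put $\Delta\varphi(n)=\varphi(n+1)-\varphi(n)$. Then $0\le\Delta\varphi(n)\le2^p\varphi(n)/(1+n)$, and this upper bound increases with $n$. The entry of $[h_{xy},\varphi(n_x)+\varphi(n_y)]$ between $|n+1,n'\rangle$ and $|n,n'+1\rangle$ has modulus

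$$
\sqrt{(n+1)(n'+1)}\,|\Delta\varphi(n)-\Delta\varphi(n')|\le2^p\varphi(\max(n,n')).
$$

Each row has at most two nonzero entries, so the commutator is bounded as a form by $2^{p+1}[\varphi(n_x)+\varphi(n_y)]$. Gronwall's inequality gives $\sum_x\gamma_s(\varphi(n_x))\le C\zeta L^d$ for $s\le t$, with $C$ independent of $M$.

For any fixed finite set $Y$,

$$
N_Y^2\,1(N_Y>M)\le CM^{2-p}\sum_{y\in Y}\varphi(n_y).
$$

Truncating $O$ therefore costs at most $C\zeta M^{2-p}$ per site. Likewise, the discarded hopping $r_e=h_e1(N_e>M)$ on the bonds $e$ satisfies

$$
L^{-d}\sum_e\gamma_s(r_e^2)^{1/2}\le C\zeta^{1/2}M^{1-p/2}. \tag{18}
$$

In the interaction picture of the on-site terms, the truncated Hamiltonian has nearest-neighbor terms of norm at most $J_*M$. The Lieb-Robinson bound [18] states that restricting such dynamics to distance $R$ from the support of a local $A$ changes its evolution by at most $C\|A\|e^{CMt-R}$.

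Let $A_x(s)$ be the truncated observable, evolved from $s$ to $t$ with the truncated hopping on the whole box. By Duhamel's formula, truncating the hopping costs at most

$$
J_*\int_0^t\sum_e\big|\gamma_s([r_e,A_x(s)])\big|\,ds.
$$

Inside the commutator we may subtract from $A_x(s)$ any operator supported away from $e$. The Schwarz inequality then bounds each term by

$$
CM^2\,\gamma_s(r_e^2)^{1/2}\min\big(1,e^{CMt-\operatorname{dist}(e,x)}\big).
$$

The last factor sums over $x$ to at most $CM^d$. With (18), the cost per site is at most $C\zeta^{1/2}M^{d+3-p/2}$. Finally, the restriction to distance $M^2$ costs $CM^2e^{CMt-M^2}$. Since $\zeta\ge1$, the three errors give (17). ∎

## IV. Results

### A. Absorption spectrum at finite modulation strength

Write $\rho(r)=\rho(\mu-V(r))$ for the density profile.

**Theorem 1.** Let $d\ge1$, $J_\alpha>0$, $U>0$ and $T\ge0$. For every modulation, the energy absorbed per site by the homogeneous gas has a thermodynamic limit $\Delta e^{\rm homo}(\rho)$. For every continuous trap and every sequence of states near equilibrium,

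$$
\lim_{L\to\infty}\frac{\Delta E_L}{L^d}=\int\Delta e^{\rm homo}(\rho(r))\,d^dr. \tag{19}
$$

This includes ground states and thermal states with fixed particle number, with $\mu$ given by (16). The convergence is uniform over all modulations of duration $t$ with $|J_\alpha(s)|\le J_*$. In particular, it is uniform in the modulation frequency.

*Proof.* Take $O$ as in Sec. III E, and fix $M$ and $p=2d+8$. The function $\varphi$ is a quadratic polynomial plus a bounded function. Lemma 5 therefore gives

$$
\lim_L\zeta=\int\Gamma_{\mu-V(r)}(\varphi(n_0))\,d^dr\le C_p,
$$

with $C_p$ independent of $M$.

In the interaction picture, the trap enters $O_x^M(t)$ only through phases $e^{is(V_y-V_{y'})}$, with $y,y'$ at bounded distance from $x$. These tend to one uniformly as $L\to\infty$. So, away from a boundary layer of fixed width, $\|O_x^M(t)-\tau_xA^M\|\to0$, where $A^M$ is the corresponding operator for $V=0$.

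The support of $A^M$ and the bound on its norm do not depend on the modulation. Lemmas 5 and 6 thus give

$$
\limsup_L\ \sup\Big|L^{-d}\sum_xg(x/L)\gamma_t(\tau_xO)-\int g(r)\,\Gamma_{\mu-V(r)}(A^M)\,d^dr\Big|\le\frac CM, \tag{20}
$$

where the supremum is over the modulations.

Apply (20) with $V=0$, $g=1$ and Gibbs states. It shows that $\Gamma_\mu(A^M)$ is a Cauchy sequence in $M$, uniformly in the modulation and locally uniformly in $\mu$. Its limit $\langle O\rangle_{\mu,t}$ is continuous in $\mu$ and depends on $\mu$ only through $\rho(\mu)$. Letting $M\to\infty$ in (20) for general $V$, we obtain

$$
L^{-d}\sum_xg(x/L)\gamma_t(\tau_xO)\to\int g(r)\,\langle O\rangle_{\mu-V(r),t}\,d^dr. \tag{21}
$$

Conservation of $N$ in the homogeneous box gives $\langle n_0\rangle_{\mu,t}=\rho(\mu)$. Taking $O=n_0$ and $g=V$ then shows that the trap energy changes by $o(L^d)$. Applying (21) to the hopping and interaction terms at times $t$ and $0$ proves (19). The case $V=0$ identifies $\Delta e^{\rm homo}$. ∎

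Equation (19) is the LDA formula of Ref. [5], written per site instead of per atom. Equation (21) also covers position-resolved signals, such as the double occupancy after the modulation.

### B. Absorption spectrum at weak modulation

Theorem 1 keeps the duration fixed. For the weak modulation of Sec. III A this restriction can be removed.

**Theorem 2.** Let the initial states be grand canonical Gibbs states, or canonical ones as in Lemma 5.

(a) Equation (19) may be differentiated any number of times in $\lambda$ at $\lambda=0$. Thus every order of the nonlinear response obeys the LDA.

(b) There are finite measures $\kappa^{\rm homo}_\rho$ on $[0,\infty)$ such that, against every bounded continuous function,

$$
\kappa_L\to\kappa:=\int\kappa^{\rm homo}_{\rho(r)}\,d^dr. \tag{22}
$$

(c) Let $R_L(\omega,t)=t^{-1}\int|\hat u|^2d\kappa_L$ be the absorption rate per site, in units of $\lambda^2$, for $u(s)=\sin\omega s$. For every continuous $g$ with compact support in $(0,\infty)$,

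$$
\int g(\omega)R_L(\omega,t)\,d\omega\to\frac\pi2\int g\,d\kappa \tag{23}
$$

as $L$ and $t$ tend to infinity at any relative speed.

*Proof.* (a) Put $P(\lambda)=\Delta E_L/L^d$ for $|\lambda|\le1$. Define $P_M$ by replacing each term of $H$ at time $t$ with its approximant $O_x^M(t)$. By Lemma 1, $\zeta\le C_p$ now holds for all $L$ and $M$. Lemma 6 gives $\|P-P_M\|_\infty\le C_qM^{-q}$ for every $q$, uniformly in $L$.

In the interaction picture, $O_x^M(t)$ is generated by $O(M^{2d})$ terms of norm $O(M)$. These terms and the truncated observable depend on $\lambda$ only through linear prefactors and through phases $\exp(ik\int U(s)ds)$ with $|k|\le M^2$. Hence $\|P_M^{(j)}\|_\infty\le C_jM^{c_j}$, with $c_j$ independent of $q$ and $L$.

Apply the Landau-Kolmogorov inequality

$$
\|D^{(j)}\|_\infty\le C_j\Big(\|D\|_\infty^{1/(j+1)}\|D^{(j+1)}\|_\infty^{j/(j+1)}+\|D\|_\infty\Big)
$$

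to $D=P_{2M}-P_M$. For large enough $q$ it gives $\|D^{(j)}\|_\infty\le C/M$. Summing over $M=1,2,4,\dots$ bounds every derivative of $P$ uniformly in $L$.

By Theorem 1 and the Arzelà-Ascoli theorem, all derivatives of $P$ converge. The same bounds for $V=0$ justify differentiating under the integral in (19).

(b) The total mass of $\kappa_L$ is $\langle[Q,[H,Q]]\rangle/(2L^d)$. Its second moment is the same expression with $Q$ replaced by $i[H,Q]$. Both double commutators are sums of $O(L^d)$ local polynomials, so both quantities are bounded by Lemma 1. The measures are therefore tight.

By (5) and (a), all limit points give the same value to $|\hat u|^2$ for every $u$. Take $u$ to be two narrow pulses of unit area, a time $s\ge0$ apart. As the pulses shrink, $|\hat u|^2$ tends boundedly to $2+2\cos\nu s$. All limit points thus have the same cosine transform, and $\kappa_L$ converges.

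For $V=0$ the limit defines $\kappa_\rho^{\rm homo}$, which is weakly continuous in $\mu$ by the same argument. For general $V$, part (a) shows that the limit and the measure $\kappa$ in (22) agree on every $|\hat u|^2$. They therefore coincide.

(c) The resonant part of $|\hat u(\nu)|^2/t$ is $\sin^2[(\nu-\omega)t/2]/[t(\nu-\omega)^2]$, which is $\pi/2$ times the Fejér kernel. The counter-rotating amplitude is bounded for $\nu\ge0$ and $\omega$ in the support of $g$. By the Schwarz inequality it contributes $O(t^{-1/2})$ after integration against $g$. Hence

$$
t^{-1}\int g(\omega)|\hat u(\nu)|^2\,d\omega\to\frac\pi2\,g(\nu)
$$

uniformly in $\nu\ge0$. Since the masses of $\kappa_L$ are bounded, (23) follows from (b). ∎

### C. Spectra with Mott domains

Neither theorem assumes anything about the phases present. For any $J_\alpha>0$, a Mott plateau contributes its volume times the homogeneous spectrum at its filling. The shells between plateaus contribute the homogeneous spectra at the intermediate densities.

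This is consistent with the extra lines found in Ref. [5]. At $J=0$, moving an atom from $x$ to $y$ costs $U(n_y-n_x+1)+V_y-V_x$. This gives lines at $U\pm\Delta V$ inside a domain, and at $\Delta V$ and $2U-\Delta V$ on a wall. In a harmonic trap the step $\Delta V$ between neighbors is $O(1/L)$, and the walls contain $O(L^{d-1})$ bonds. The shifts and the relative weight of sharp walls therefore vanish as the trap widens.

The 36-atom Mott example of Ref. [5] has $t\,\Delta V\approx18$, so the phases that tend to one in the proof of Theorem 1 are far from one there. The failure of the LDA in that example is real, but it is a finite-size effect.

## V. Discussion and Conclusion

The theorems give a way to extract homogeneous spectra from trapped ones. Take $d=2$, $T=0$ and $V(r)=v|r-r_0|^2$, with a cloud that does not reach the walls of the box. Let $\mathcal E=\lim\Delta E_L/L^2$. Changing variables in (16) and (19) gives

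$$
\mathcal E=\frac\pi v\int_{-\infty}^\mu\Delta e^{\rm homo}(\rho(\mu'))\,d\mu',\qquad
\bar\rho=\frac\pi v\int_{-\infty}^\mu\rho(\mu')\,d\mu'.
$$

Both integrands are continuous, so

$$
\frac{d\mathcal E}{d\bar\rho}=\frac{\Delta e^{\rm homo}(\rho_0)}{\rho_0}, \tag{24}
$$

where $\rho_0>0$ is the central density. In the wide-trap limit, the derivative of the absorbed energy with respect to the atom number is thus the homogeneous absorption per atom at the central density. This holds at every frequency and modulation strength. Ho and Zhou [19] proposed inversions of this kind for thermodynamic quantities, assuming the LDA.

The results have three limitations. The proof uses compactness and gives no rate of convergence in $L$, so it does not bound the error for a given cloud. At finite modulation strength the duration must stay fixed, and long times are covered only in linear response after averaging over frequency. Finally, Lemma 3 uses positive hopping and on-site repulsion, so frustrated lattices and longer-range interactions are not covered.

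In summary, the modulation spectrum of the trapped Bose-Hubbard model converges to the trap integral of homogeneous spectra. The agreement observed in Ref. [5] for a 1D superfluid at zero temperature is an instance of an exact limit that holds in all dimensions, in all phases and at all temperatures.
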